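\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\shiq}{\ensuremath{\mathcal{SHIQ}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Term}{\mathcal{T}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tree}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\clos}{\mathit{clos}}
\newcommand{\sss}{\sqsubseteq^{*}}
\newcommand{\nneg}{\mathord{\sim}}
\newcommand{\ndoteq}{\mathrel{\not\doteq}}
\newcommand{\tup}[2]{\langle #1,#2\rangle}
\newcommand{\atmost}[3]{({\leqslant}\,#1\;#2\;#3)}
\newcommand{\atleast}[3]{({\geqslant}\,#1\;#2\;#3)}

\title{Reasoning in \shiq{} without Unravelling}
\author{Claude}
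\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Description Logic \shiq{} combines transitive and inverse roles with role
hierarchies and counting. Horrocks, Sattler and Tobies proved that a tableaux
algorithm with pair-wise blocking decides its satisfiability and subsumption
problems with respect to general terminologies. We give a simpler,
self-contained proof of this theorem, for the same algorithm. The longest part
of the usual proof unravels a completion tree into paths and checks that these
form a tableau. We replace it by one bijection between two countable sets.
\end{abstract}

\section{Motivation}

Description Logics (DLs) describe a domain in terms of concepts, which denote
sets, and roles, which denote binary relations. The basic reasoning tasks are
to decide whether a concept can have an instance and whether one concept is
more general than another. A tableaux algorithm solves them by trying to build
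a finite tree that describes a model, and uses \emph{blocking} to stop branches
that have begun to repeat.

When a DL has both inverse roles and number restrictions, it is not obvious
that such a tree does describe a model. If the edge into a blocked node is
redirected to the node that blocks it, then the latter gains a neighbour and
may violate a number restriction. No finite repair works in general, because
some satisfiable \shiq-concepts have only infinite models.

Horrocks, Sattler and Tobies \cite{HST99} overcame this with the pair-wise
blocking of \cite{HS99}. Their proof unravels the tree into sequences of pairs
of nodes, verifies eleven conditions that make these sequences a
\emph{tableau}, and converts the tableau into a model. The same path
construction reappears in the treatment of individuals \cite{HST00} and of
hypertableaux \cite{MSH09}. Hladik and Model \cite{HM04} give succinct proofs
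for a \shiq{} calculus by appealing to the general framework of \cite{BHLW03},
which then carries the blocking argument. Decidability can also be obtained by
type elimination, after several reductions \cite{RKH12}, but this concerns a
different algorithm.

We simplify the proof of \cite{HST99} in three ways. Firstly, we do not
unravel. We take countably many copies of each unblocked node and reconnect
them by a bijection, so that every copy has exactly the neighbourhood of its
original (Lemma~\ref{lem:match}). This takes a few lines and mentions neither
the concept constructors nor the expansion rules.

Secondly, tableaux are no longer needed as an intermediate structure. The
expansion rules only inspect neighbourhoods, so what they establish for a node
is at once true of its copies. In particular, no separate argument is needed to
show that counting is preserved.

Finally, terminologies need no lemma about connected models. The internalised
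axioms occur in the label of every unblocked node, and therefore hold
everywhere.

Copying types and pairing up the copies is an idea from finite model reasoning
\cite{Cal96,LST05}, where the numbers of copies must solve a system of linear
constraints. Pratt-Hartmann \cite{PH07} admits infinite multiplicities to treat
unrestricted satisfiability, and counting techniques of this kind are combined
with tableaux in the algorithm of \cite{LLC12}. Arranging copies in layers to
keep edges apart is familiar from two-variable logic \cite{GKV97}. Our
contribution is to observe that pair-wise blocking supplies exactly what such a
pairing requires, with no constraints left to solve. The arguments for
termination and completeness, and the final induction on concepts, are the
standard ones \cite{HST99,HST00}. We give them in full and assume no result
from these papers.

\section{Preliminaries}

We begin by fixing the logic and its inference problems.

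\begin{definition}
Fix sets of \emph{concept names} and \emph{role names}, some of the latter
being declared \emph{transitive}. A \emph{role} is a role name $R$ or its
inverse $R^-$, and $R^-$ is transitive iff $R$ is. Put $\Inv(R)=R^-$ and
$\Inv(R^-)=R$. A \emph{role hierarchy} $\R$ is a finite set of axioms
$R\sqsubseteq S$ between roles. We write $\sss$ for the least preorder on roles
with $R\sss S$ and $\Inv(R)\sss\Inv(S)$ for each such axiom. A role $S$ is
\emph{simple} if there is no transitive $R\sss S$. The \emph{\shiq-concepts}
are given by
\[
C ::= A \mid \neg C \mid C\sqcap C \mid C\sqcup C \mid \exists R.C \mid
\forall R.C \mid \atleast nSC \mid \atmost nSC,
\]
where $A$ is a concept name, $R$ a role, $S$ a simple role, and $n\in\N$. We
abbreviate $A\sqcup\neg A$ by $\top$.

An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$. It assigns a
subset of $\Delta^\I$ to each concept name and a binary relation to each role,
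such that $\Inv(R)^\I$ is the converse of $R^\I$ and transitive roles denote
transitive relations. The Boolean constructors have their usual meaning. Call
$e$ an \emph{$R$-filler} of $d$ if $\tup de\in R^\I$. Then $d$ is an instance
of $\exists R.C$, $\forall R.C$, $\atleast nRC$ or $\atmost nRC$ iff,
respectively, some, all, at least $n$ or at most $n$ of its $R$-fillers lie in
$C^\I$.
\end{definition}

\begin{definition}
A \emph{terminology} $\Term$ is a finite set of axioms $C\sqsubseteq C'$
between concepts. An interpretation is a \emph{model} of a terminology or role
hierarchy if $X^\I\subseteq Y^\I$ for each of its axioms $X\sqsubseteq Y$. With
respect to $\Term$ and $\R$, a concept $C$ is \emph{satisfiable} if
$C^\I\neq\emptyset$ in some model of both, and is \emph{subsumed} by $C'$ if
$C^\I\subseteq (C')^\I$ in all models of both.
\end{definition}

Thus $C$ is subsumed by $C'$ iff $C\sqcap\neg C'$ is unsatisfiable, and it is
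enough to decide satisfiability.

From now on, concepts are in \emph{negation normal form} (NNF): only concept
names are negated. The NNF $\nneg C$ of $\neg C$ is computed by De Morgan's
laws, the duality of $\exists$ and $\forall$, the duality of $\atmost nSC$ and
$\atleast{n{+}1}SC$, and $\nneg\atleast 0SC=A\sqcap\neg A$ for a fixed name
$A$. The \emph{height} of a concept is that of its syntax tree, with negated
names counted as leaves. It is not increased by $\nneg$. Let $\clos(D)$ be the
closure of $\{D\}$ under subconcepts and $\nneg$. This set is finite, since its
members have bounded height, bounded numbers, and finitely many names.

A terminology is passed to the algorithm by \emph{internalisation}
\cite{Sch91,HST99}. Given $C$, $\Term$ and $\R$, let $C_\Term$ be the
conjunction of the concepts $\nneg C_1\sqcup C_2$ for $C_1\sqsubseteq C_2$ in
$\Term$. Take a new transitive role name $U$ and put
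\begin{equation}\label{eq:int}
\begin{aligned}
D&=C\sqcap C_\Term\sqcap\forall U.C_\Term,\\
\R_U&=\R\cup\{R\sqsubseteq U,\ \Inv(R)\sqsubseteq U\mid
R\text{ occurs in $C$, $\Term$ or $\R$}\}.
\end{aligned}
\end{equation}
Only $U$ and $U^-$ acquire new sub-roles, so simple roles stay simple. This
reduction is justified in the proof of Theorem~\ref{thm:main}.

\section{Reasoning in \shiq}

We first recall the algorithm of \cite{HST99}, and then give the construction
on which our proof rests.

\subsection{The Algorithm}

The input is a concept $D$ and a role hierarchy $\R$.

\begin{definition}
A \emph{completion tree} is a finite rooted tree with a symmetric relation
$\ndoteq$ on its nodes. Each node $x$ has a label $\Lab(x)\subseteq\clos(D)$.
Each edge $\tup xy$, directed away from the root, has a label $\Lab(x,y)$
consisting of roles that occur in $D$ or inverses of such roles. We write $y'$
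for the predecessor of a non-root node $y$, and define the \emph{type} of $y$
as
\[
\tau(y)=\bigl(\Lab(y'),\ \Lab(y',y),\ \Lab(y)\bigr).
\]

A non-root node $y$ is \emph{indirectly blocked} if it has a blocked (proper)
ancestor or $\Lab(y',y)=\emptyset$. It is \emph{directly blocked} if it has no
blocked ancestor and $\tau(y)=\tau(z)$ for some non-root ancestor $z$. In
either case it is \emph{blocked}. The root is never blocked.

In a completion tree, or any directed graph labelled in the same way, $y$ is an
\emph{$S$-neighbour} of $x$ if there is an edge $\tup xy$ whose label contains
some $R\sss S$, or an edge $\tup yx$ whose label contains some $R\sss\Inv(S)$.
Let $S(x,C)$ be the set of $S$-neighbours $y$ of $x$ with $C\in\Lab(y)$.

A set of nodes is \emph{separated} if $y\ndoteq z$ for all distinct members
$y,z$. There is a \emph{clash} at $x$ if $\{A,\neg A\}\subseteq\Lab(x)$ for
some name $A$, or if $\atmost nSC\in\Lab(x)$ and $S(x,C)$ has a separated
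subset of size $n+1$. A tree is \emph{complete} if no rule of
Figure~\ref{fig:rules} applies to it.

A \emph{run} begins with one node labelled $\{D\}$ and with $\ndoteq$ empty. It
applies rules, in any order, until the tree is complete or has a clash. The
algorithm \emph{accepts} if some run ends in a complete, clash-free tree.
\end{definition}

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|p{0.41\textwidth}|p{0.37\textwidth}|}
\hline
Rule & Condition at $x$ & Action\\
\hline
$\sqcap$ & $C_1\sqcap C_2\in\Lab(x)$, and $C_1$ or $C_2$ is not in $\Lab(x)$
 & add $C_1$ and $C_2$ to $\Lab(x)$\\
$\sqcup$ & $C_1\sqcup C_2\in\Lab(x)$ and $C_1,C_2\notin\Lab(x)$
 & add $C_1$ or $C_2$ to $\Lab(x)$\\
$\exists$ & $\exists S.C\in\Lab(x)$ and $S(x,C)=\emptyset$
 & create a successor $y$ of $x$ with $\Lab(x,y)=\{S\}$, $\Lab(y)=\{C\}$\\
$\forall$ & $\forall S.C\in\Lab(x)$, and $y$ is an $S$-neighbour of $x$ with
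 $C\notin\Lab(y)$
 & add $C$ to $\Lab(y)$\\
$\forall_+$ & $\forall S.C\in\Lab(x)$, $R\sss S$ is transitive, and $y$ is an
 $R$-neighbour of $x$ with $\forall R.C\notin\Lab(y)$
 & add $\forall R.C$ to $\Lab(y)$\\
\textit{choose} & $\atleast nSC$ or $\atmost nSC$ is in $\Lab(x)$, and $y$ is
 an $S$-neighbour of $x$ with $C,\nneg C\notin\Lab(y)$
 & add $C$ or $\nneg C$ to $\Lab(y)$\\
$\geqslant$ & $\atleast nSC\in\Lab(x)$, and $S(x,C)$ has no separated subset
 of size $n$
 & create $n$ successors as in the $\exists$-rule and relate any two of them
 by $\ndoteq$\\
$\leqslant$ & $\atmost nSC\in\Lab(x)$, $\sharp S(x,C)>n$, and $y,z\in S(x,C)$
 are distinct, with $y$ a successor of $x$ and not $y\ndoteq z$
 & \emph{merge $y$ into $z$}: add $\Lab(y)$ to $\Lab(z)$; add
 $\Inv(\Lab(x,y))$ to $\Lab(z,x)$ if $z=x'$, and $\Lab(x,y)$ to $\Lab(x,z)$
 otherwise; empty $\Lab(x,y)$; set $u\ndoteq z$ whenever $u\ndoteq y$\\
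\hline
\end{tabular}
\caption{The expansion rules of \cite{HST99}. No rule applies if $x$ is
indirectly blocked. The $\exists$- and $\geqslant$-rules apply only if $x$ is
unblocked.}
\label{fig:rules}
\end{figure}

\subsection{Correctness by Matching}

Suppose that the tree is a path $r,z,y$ in which $y$ is blocked by $z$. Then
both $r$ and $z$ need a successor that looks like $z$, whereas $z$ may have
room for only one predecessor. With infinitely many copies of $r$ and $z$ the
shortage disappears, as in Hilbert's hotel: give the $j$th copy of $r$ the copy
of $z$ numbered $2j$, and the $j$th copy of $z$ the one numbered $2j+1$. The
general case is no harder.

\begin{lemma}\label{lem:match}
Let $V$ be the set of unblocked nodes of a completion tree $\Tree$. There is a
labelled directed graph $\G$ on $V\times\N\times\Z$ such that, for each vertex
$d=(x,j,i)$ and each role $R$, we have $\Lab(d)=\Lab(x)$ and there is a
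label-preserving bijection between the $R$-neighbours of $d$ in $\G$ and those
of $x$ in $\Tree$.
\end{lemma}

\begin{proof}
Let $V'$ be $V$ without the root, and let $W$ be the set of non-root nodes $y$
with $y'\in V$ and $\Lab(y',y)\neq\emptyset$. Then $V'\subseteq W$. A node of
$W\setminus V'$ is directly blocked, and so has the type of a node in $V'$.
Hence \emph{the same types occur in $W$ and in $V'$}. After multiplying by
$\N$, each of these types occurs countably infinitely often on both sides. So
there is a bijection
\[
f\colon W\times\N\longrightarrow V'\times\N
\quad\text{such that $f(y,j)=(z,l)$ implies $\tau(y)=\tau(z)$.}
\]
Label each vertex $(x,j,i)$ with $\Lab(x)$. Whenever $f(y,j)=(z,l)$ and
$i\in\Z$, draw an edge
\[
(y',j,i)\longrightarrow(z,l,i+1)\qquad\text{with label }\Lab(y',y).
\]
Now consider $d=(x,j,i)$.
\begin{itemize}
\item One edge leaves $d$ for each successor $y$ of $x$ with
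$\Lab(x,y)\neq\emptyset$. It is labelled $\Lab(x,y)$ and, as $f$ preserves
types, its target is labelled $\Lab(y)$. These targets are distinct because $f$
is injective.
\item If $x$ is the root, no edge enters $d$. Otherwise exactly one does,
because $f$ is bijective. It was drawn for some $y$ with $\tau(y)=\tau(x)$, so
it is labelled $\Lab(x',x)$ and its source is labelled $\Lab(x')$.
\end{itemize}
This source has last coordinate $i-1$ and the targets have $i+1$, so it is not
one of them. Thus $d$ and $x$ have the same labelled neighbourhood, except for
edges with empty labels, and these contribute no $R$-neighbours.
\end{proof}

What remains is routine, and is collected in the next lemma.

\begin{lemma}\label{lem:correct}
Let $D$ be a \shiq-concept and $\R$ a role hierarchy.
\begin{enumerate}
\item (Termination) Every run is finite.
\item (Soundness) If $V$ is the set of unblocked nodes of a complete,
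clash-free completion tree, then $\R$ has a model with domain
$V\times\N\times\Z$ in which each $(x,j,i)$ is an instance of all concepts in
$\Lab(x)$.
\item (Completeness) If $D$ has an instance in a model of $\R$, then the
algorithm accepts.
\end{enumerate}
\end{lemma}

The appendix contains the full proof. Termination holds because there are
finitely many types and no concept generates successors twice at the same node.
For soundness, the model is $\G$ with the edges required by transitivity added.
For completeness, a given model dictates the non-deterministic choices.

\begin{theorem}[Horrocks, Sattler and Tobies]\label{thm:main}
Applied to the input \eqref{eq:int}, the tableaux algorithm decides
satisfiability, and hence subsumption, of \shiq-concepts with respect to
terminologies and role hierarchies.
\end{theorem}

\begin{proof}
Runs are finite and each step offers finitely many choices. By K\"onig's lemma,
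all runs can therefore be explored in finite time.

Suppose that $C$ has an instance in a model $\I$ of $\Term$ and $\R$. Setting
$U^\I=\Delta^\I\times\Delta^\I$ gives a model of $\R_U$ in which $D$ has an
instance, so the algorithm accepts by Lemma~\ref{lem:correct}(3).

Conversely, let a run end in a complete, clash-free tree. By the $\sqcap$-rule,
the label of the root contains $C$, $C_\Term$ and $\forall U.C_\Term$. The edge
into an unblocked node has never been emptied, so it still carries the role $S$
with which it was created. Since $S$ occurs in $D$, we have $S\sss U$. By the
$\forall$- and $\forall_+$-rules and induction on depth, $C_\Term$ and
$\forall U.C_\Term$ lie in the label of every unblocked node. In the model of
$\R_U\supseteq\R$ given by Lemma~\ref{lem:correct}(2), every element is thus an
instance of $C_\Term$. It is therefore a model of $\Term$, and the copies of
the root are instances of $C$.
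\end{proof}

\section{Discussion}

Lemma~\ref{lem:match} takes the place of the whole soundness argument in the
appendix of \cite{HST99}. That argument defines paths with two kinds of last
node and checks the tableau conditions one at a time, repeatedly distinguishing
successors from predecessors and blocked from unblocked nodes. The induction in
our appendix is not an added cost, since the original proof needs the same
induction to pass from a tableau to a model (it is written out in
\cite{HST00}).

The proof also shows how little soundness depends on. It does not use that a
blocking node is an ancestor, only that it is unblocked and has the right type.
The same soundness argument therefore covers blocking by arbitrary unblocked
nodes, as in \cite{MSH09}. It also never uses that rules have been applied at a
blocked node.

We have not changed the algorithm, and claim no better bound on its running
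time. The two other results of \cite{HST99}, on the space complexity of
$\mathcal{SI}$ and on counting over non-simple roles, are not treated here.

\section*{Appendix}

We prove the three parts of Lemma~\ref{lem:correct} in turn.

\paragraph{(Termination)}
Nodes are never removed or moved, and node labels and $\ndoteq$ only grow. An
edge label only grows until it is emptied. It then stays empty, because merging
extends only non-empty edge labels. Every step creates a node, enlarges a node
label or empties an edge label. So it suffices to bound the depth and the
out-degree of the tree.

When $x$ receives successors it is unblocked, so the non-root nodes on the path
to $x$ have distinct types. There are finitely many types, and this bounds the
depth.

After a rule has been applied at $x$ to $\atleast nSC$, or to $\exists S.C$ (in
which case let $n=1$), the set $S(x,C)$ has a separated subset $Y$ of size $n$.
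A node $y\in Y$ leaves $S(x,C)$ only when the edge between $x$ and $y$ is
emptied. If $y=x'$, then $x$ is blocked from then on. Otherwise $y$ has been
merged into some $z$, and $z\notin Y$ because $y\ndoteq z$ did not hold. Now
$z$ lies in $S(x,C)$ and has all the inequalities of $y$, so it can replace $y$
in $Y$. Hence each concept of $\clos(D)$ generates successors of $x$ at most
once, and this bounds the out-degree. \qed

\paragraph{(Soundness)}
Take the graph $\G$ of Lemma~\ref{lem:match}, and let $\E(R)$ be the set of
pairs $\tup de$ such that $e$ is an $R$-neighbour of $d$ in $\G$. Then
$\E(\Inv(R))$ is the converse of $\E(R)$, and $R\sss S$ implies
$\E(R)\subseteq\E(S)$. With ${}^+$ denoting transitive closure, define
\[
A^\I=\{d\mid A\in\Lab(d)\},\qquad
S^\I=\E(S)\ \cup\bigcup_{R\sss S,\ R\text{ transitive}}\E(R)^+ .
\]
This definition commutes with $\Inv$ and is monotone with respect to $\sss$. It
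gives $S^\I=\E(S)^+$ for transitive $S$, so $\I$ is a model of $\R$. For simple
$S$ it gives $S^\I=\E(S)$.

\medskip\noindent\textsc{Claim:} Each vertex $d=(x,j,i)$ is an instance of
every concept in $\Lab(d)$.
\medskip

We use induction on the height of the concept. The node $x$ is unblocked, has
no clash, and admits no rule. By Lemma~\ref{lem:match}, what this says about
the labels and numbers of its neighbours holds for $d$ as well.
\begin{itemize}
\item For $A$ and $\neg A$, use the definition of $A^\I$ and the absence of
clashes. For $C_1\sqcap C_2$ and $C_1\sqcup C_2$, use the corresponding rule
and induction.

\item For $\exists S.C$ and $\atleast nSC$, the corresponding rule shows that
$\sharp S(d,C)=\sharp S(x,C)$ is at least $1$ or $n$, respectively. The members
of $S(d,C)$ are $S$-fillers of $d$, and lie in $C^\I$ by induction.

\item For $\atmost nSC$, we have $\sharp S(d,C)=\sharp S(x,C)\leqslant n$.
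Otherwise, as there is no clash, two members of $S(x,C)$ would be unrelated by
$\ndoteq$. At least one of them would be a successor of $x$, and the
$\leqslant$-rule would apply. Now let $e\in C^\I$ be an $S$-filler of $d$. As
$S$ is simple, $e$ is an $S$-neighbour of $d$. By induction
$\nneg C\notin\Lab(e)$, so the \textit{choose}-rule gives $e\in S(d,C)$. Hence
there are at most $n$ such $e$.

\item For $\forall S.C$, let $e$ be an $S$-filler of $d$. If $\tup de\in\E(S)$,
then $C\in\Lab(e)$ by the $\forall$-rule. Otherwise there is an $\E(R)$-path
$d=d_0,\dots,d_k=e$ with $k\geqslant2$, for some transitive $R\sss S$. The
$\forall_+$-rule gives $\forall R.C$ in $\Lab(d_1),\dots,\Lab(d_{k-1})$ in
turn, and the $\forall$-rule again gives $C\in\Lab(e)$. In both cases
$e\in C^\I$ by induction. \qed
\end{itemize}

\paragraph{(Completeness)}
Let $\I$ be a model of $\R$ with $D^\I\neq\emptyset$. We construct a run
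together with a map $\pi$ from nodes to $\Delta^\I$ such that
\[
\left.
\begin{array}{ll}
\pi(x)\in C^\I & \text{whenever } C\in\Lab(x),\\
\tup{\pi(x)}{\pi(y)}\in R^\I & \text{whenever } R\in\Lab(x,y),\\
\pi(x)\neq\pi(y) & \text{whenever } x\ndoteq y.
\end{array}
\right\}\quad(*)
\]
To begin, map the root to an instance of $D$. Under $(*)$, the map $\pi$ sends
$S$-neighbours of $x$ to $S$-fillers of $\pi(x)$, sends $S(x,C)$ into $C^\I$,
and is injective on separated sets. So $(*)$ excludes both kinds of clash.

\medskip\noindent\textsc{Claim:} Any applicable rule can be applied so that
$(*)$ is preserved.
\begin{itemize}
\item The $\sqcap$-, $\forall$- and $\forall_+$-rules add to a node only
concepts that hold at its image. For $\forall_+$, this is because each
$R$-filler of $\pi(y)$ is an $R$-filler of $\pi(x)$ by transitivity, and hence
an $S$-filler of $\pi(x)$.
\item For the $\sqcup$- and \textit{choose}-rules, take an alternative that
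holds at the image of the node concerned.
\item For the $\exists$- and $\geqslant$-rules, map the new nodes to distinct
$S$-fillers of $\pi(x)$ in $C^\I$. There are enough of them by $(*)$.
\item For the $\leqslant$-rule, $\pi$ maps the more than $n$ members of
$S(x,C)$ into a set of size at most $n$. Choose distinct members $y,z$ with
$\pi(y)=\pi(z)$, named so that $y$ is a successor of $x$. By $(*)$ they are
unrelated by $\ndoteq$, so $y$ can be merged into $z$. This imposes on $\pi(z)$
only conditions that $\pi(y)$ already meets.
\end{itemize}
By termination, the run so constructed ends in a complete tree, and by $(*)$
this tree is clash-free. \qed

\end{document}
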